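\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\End}{\operatorname{End}}

\title{Fibrations of Connected Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several recent theorems show that a sphere fibration with null homotopic fibre, pulled back over a connected sum, has a connected sum as its total space. We study the converse problem of which simply-connected connected sums fibre at all. Apart from sums of two cohomology projective spaces, the connecting map of any such fibration is onto in mod-$p$ homology whenever both summands are non-trivial at $p$. If both summands retract onto spheres then the connecting map splits stably, and this characterises the possible fibres of smooth bundles. For general summands we determine the spherical fibres at every prime. At the prime $2$ they are exactly the spheres $S^{2^j-1}$. In particular, connected sums are fibred by $S^{15},S^{31},\ldots$, although these are not $H$-spaces.
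\end{abstract}

\maketitle

\section{Introduction}

Connected sums and fibre bundles are two basic ways of building manifolds, and one expects few manifolds to arise in both ways. In dimension three, for instance, $\RP^3\#\RP^3$ is the only non-trivial connected sum that fibres. For the trivial connected sum the problem is classical. Spanier and Whitehead~\cite{SW} showed that a fibre which is null homotopic in the total space is an $H$-space, and Browder~\cite{Br}, using Adams' theorem~\cite{Ad}, showed that a connected fibre in a non-trivial fibration of a sphere is homotopy equivalent to $S^1$, $S^3$ or $S^7$.

In higher dimensions many connected sums do fibre. Let $F\rightarrow E\rightarrow M$ be a fibration of Poincar\'e Duality complexes, and let $E_N$ be its pullback along the collapse map $M\#N\rightarrow M$. Jeffrey and Selick~\cite{JS} asked when $E_N$ is a connected sum, and gave both examples and counterexamples. Decompositions of the form
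\begin{equation}\label{eq:intro}
E_N\simeq E\#\mathcal{G}(N),
\end{equation}
with $\mathcal{G}(N)$ a gyration of $N$, were proved for circle bundles by Duan~\cite{Du} and by Galaz-Garc\'ia and Reiser~\cite{GR}, and for the fibres $S^1$, $S^3$ and $S^7$ by Huang and Theriault~\cite{HT}. Chenery and Theriault~\cite{CT} gave a homotopy theoretic version for Poincar\'e Duality complexes; see also~\cite{BG,Ch}. Each of these decompositions assumes that the fibre is null homotopic, which confines the integral results to the three spheres in Browder's theorem.

This paper starts from the other end. We assume only that the total space of some fibration is a connected sum, with no relation between the decomposition and the projection, and ask what this forces. We prove that the fibre is always null in a homological sense, and often in a stable sense. However, it need not be null homotopic, and~\eqref{eq:intro} has instances for infinitely many spheres that are not $H$-spaces.

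\subsection*{Assumptions}
Consider a homotopy fibration sequence
\begin{equation}\label{eq:fib}
\Omega B\xrightarrow{\ \partial\ }F\longrightarrow E\longrightarrow B,\qquad E\simeq P\#Q,
\end{equation}
where $F$ and $B$ are connected Poincar\'e Duality complexes of positive dimension, and $P$ and $Q$ are simply-connected Poincar\'e Duality complexes of dimension $n$. All of these complexes are finite. For a prime $p$, call the sum \emph{essential at $p$} if neither $P$ nor $Q$ is a mod-$p$ homology sphere. Call it \emph{projective at $p$} if each of the rings $H^*(P;\F_p)$ and $H^*(Q;\F_p)$ is generated by one element. Projective sums play the role of $\RP^3\#\RP^3$; an example is the $S^2$-bundle $\CP^m\#\overline{\CP^m}\rightarrow\CP^{m-1}$. Say that $P$ \emph{has a sphere retract} if $S^a$ is a homotopy retract of $P$ for some $0<a<n$.

\begin{mainthm}
The following hold for fibrations as in~\eqref{eq:fib}.
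\begin{itemize}
\item[(i)] If the sum is essential and not projective at $p$, then $\partial$ is onto in mod-$p$ homology and
\[H_*(\Omega B;\F_p)\cong H_*(F;\F_p)\otimes H_*(\Omega E;\F_p).\]
\item[(ii)] The sphere $S^k$, $k\geq1$, is the fibre of a sum that is essential and not projective at $p$ if and only if
\[
p\text{ is odd and }k\text{ is odd},\qquad\text{or}\qquad p=2\text{ and }k=2^j-1\text{ for some }j.
\]
Each case is realised by a linear sphere bundle $E_N\rightarrow M\#N$, where $E_N$ is diffeomorphic to a connected sum with the gyration $\mathcal{G}_0^{k+1}(N)$. At $p=2$, allowing projective sums adds exactly the values $k=2,4,8$.
\item[(iii)] If $P$ and $Q$ have sphere retracts then $\Sigma^\infty\partial$ has a right homotopy inverse. If also $F=S^k$, then $k\in\{1,3,7\}$.
\end{itemize}
Further, a closed connected smooth manifold $F$ of positive dimension is the fibre of a smooth bundle as in \emph{(iii)} if and only if the evaluation map $\Diff_0(F)\rightarrow F$ has a stable right homotopy inverse.
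\end{mainthm}

Here $\Diff_0(F)$ is the identity component of the diffeomorphism group. Parts (i) and (iii) recover, homologically and stably, the splitting $\Omega B\simeq F\times\Omega E$ that a null homotopic fibre would provide. Part (iii) extends Browder's list of spheres to a class that contains all connected sums of products of simply-connected spheres. Part (ii) shows that in general the list is longer: the restriction coming from primary Steenrod operations persists, but the Hopf invariant one restriction does not.

Part (i) is modelled on the theorem that a non-trivial finitely generated normal subgroup of a free product has finite index~\cite{Ba}. The existence statement in (ii) depends on a finite spectrum that splits the top cell off $\RP^{2^j-1}$. We construct it by adapting the self-map arguments of Hopkins and Smith~\cite{HS} to modules over a Thom spectrum.

Section~\ref{sec:prelim} collects preliminary material. Sections~\ref{sec:homology} and~\ref{sec:stable} study $\partial$ in homology and in stable homotopy, and Section~\ref{sec:spheres} derives the restrictions on spherical fibres. Section~\ref{sec:pullbacks} constructs the bundles. These results are assembled in Section~\ref{sec:proof}, and Section~\ref{sec:applications} gives applications. The construction of finite modules over ring spectra is independent of the rest and is placed in Appendix~\ref{appendix}.

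\section{Connected Sums, Thickenings and Module Coalgebras}\label{sec:prelim}

Homology has coefficients in $\F_p$ unless stated otherwise.

\subsection{Connected Sums}\label{subsec:words}
Write $P=\overline{P}\cup e^n$, so that $H_i(\overline{P})=0$ for $i>n-2$. The connected sum $P\#Q$ is the homotopy pushout of the attaching maps $\overline{P}\leftarrow S^{n-1}\rightarrow\overline{Q}$. Collapsing the sphere gives an $(n-1)$-connected map
\[c:P\#Q\longrightarrow P\vee Q.\]
With any field coefficients, $H_*(\Omega(P\vee Q))$ is the free product of $H_*(\Omega P)$ and $H_*(\Omega Q)$. It is therefore the sum of the ground field and the alternating tensor products of $\widetilde{H}_*(\Omega P)$ and $\widetilde{H}_*(\Omega Q)$. We call an elementary tensor of this kind a \emph{word}, and its factors \emph{letters} of type $P$ or $Q$. It follows that loop multiplication gives an equivalence
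\begin{equation}\label{eq:words}
\Sigma^\infty_+\Omega(P\vee Q)\simeq\Sph\vee\Sigma^\infty\big(\Omega P\vee\Omega Q\vee(\Omega P\wedge\Omega Q)\vee(\Omega Q\wedge\Omega P)\vee\cdots\big).
\end{equation}
In particular, the decomposition into words respects Steenrod operations.

\subsection{Thickenings and Gyrations}
Let $K$ be a simply-connected finite complex. An \emph{$m$-thickening} of $K$ is a compact smooth $m$-manifold $U$ with simply-connected boundary, together with a homotopy equivalence $K\rightarrow U$. It is \emph{trivial} if $U$ is stably parallelisable.

\begin{thm}[Wall {\cite[Section 5]{Wa}}]\label{thm:wall}
If $m\geq 6$ and $m>2\dim K$, then $m$-thickenings of $K$ are classified up to diffeomorphism by their stable tangent bundles in $[K,BO]$.\qed
\end{thm}

The inclusion $\partial U\rightarrow U$ is $(m-\dim K-1)$-connected, so in this range it has a right homotopy inverse. The \emph{trivial gyration} of a closed $n$-manifold $N$ is
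\[
\mathcal{G}_0^{k+1}(N)=\big((N\setminus\operatorname{int}D^n)\times S^k\big)\cup\big(S^{n-1}\times D^{k+1}\big).
\]

\begin{lem}\label{lem:gyration}
If $N$ bounds a trivial thickening $U$ of $K$, then $\mathcal{G}_0^{k+1}(N)$ bounds a trivial thickening of $K\wedge S^k_+$.
\end{lem}

\begin{proof}
Take $(U\times S^k)\cup(D^n\times D^{k+1})$, where $D^n\subset N$. This has the required boundary and homotopy type. It is stably parallelisable since it has codimension zero in $\partial(U\times D^{k+1})$.
\end{proof}

\subsection{Module Coalgebras}
Let $\Gamma$ be a connected cocommutative Hopf algebra. Let $C$ be a connected cocommutative coalgebra of finite type, with an action $\Gamma\otimes C\rightarrow C$ that is a map of coalgebras. The \emph{orbit} of $C$ is the submodule $\Gamma\cdot1$.

\begin{lem}\label{lem:orbit}
If the orbit is infinite dimensional, then
\begin{itemize}
\item[(i)] $C$ has no non-zero finite dimensional submodule;
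\item[(ii)] the dual algebra $C^*$ has no non-zero finite dimensional $\Gamma$-invariant ideal.
\end{itemize}
\end{lem}

\begin{proof}
\textit{Part (i):} An element $m$ of top degree in such a submodule is $\Gamma$-invariant, and hence so is $\Delta m$. The map $C^*\rightarrow C$ given by $\phi\mapsto(1\otimes\phi)\Delta m$ is therefore $\Gamma$-linear. Its image is a finite dimensional submodule containing $1$, a contradiction.

\textit{Part (ii):} The annihilator of such an ideal is a proper invariant ideal of finite codimension. Its orthogonal complement in $C$ is again a finite dimensional submodule containing $1$.
\end{proof}

\section{The Connecting Map in Homology}\label{sec:homology}

Fix a fibration~\eqref{eq:fib} in which the sum is essential at $p$. As $B$ is simply-connected, the dimension $f$ of $F$ is at most $n-2$. Put $\Gamma=H_*(\Omega B)$. Let $F_S$, $F_P$ and $F_Q$ be the homotopy fibres of the maps to $B$ from $S^{n-1}$, $\overline{P}$ and $\overline{Q}$. Their homologies $C_S$, $C_P$ and $C_Q$ are connected $\Gamma$-module coalgebras, whose orbits we denote by $O_S$, $O_P$ and $O_Q$.

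Taking fibres over $B$ preserves homotopy pushouts, so $F$ is the homotopy pushout of $F_P\leftarrow F_S\rightarrow F_Q$. This gives a long exact sequence of $\Gamma$-modules
\begin{equation}\label{eq:MV}
\cdots\longrightarrow C_S\xrightarrow{\ \iota\ }C_P\oplus C_Q\longrightarrow H_*(F)\longrightarrow C_S\longrightarrow\cdots.
\end{equation}
As $F$ is finite, the kernel and cokernel of $\iota$ are finite dimensional. There is also the Wang sequence
\begin{equation}\label{eq:wang}
\cdots\longrightarrow\Gamma_{i-n+2}\xrightarrow{\ \cdot s\ }\Gamma_i\longrightarrow(C_S)_i\longrightarrow\Gamma_{i-n+1}\xrightarrow{\ \cdot s\ }\Gamma_{i-1}\longrightarrow\cdots,
\end{equation}
where $s$ is the Hurewicz image of the adjoint of $S^{n-1}\rightarrow B$. In particular, $C_S=O_S$ in degrees $\leq n-2$. The argument divides according to the size of $O_S$.

\begin{prop}\label{prop:infinite}
If $O_S$ is infinite dimensional then $\partial_*$ is onto.
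\end{prop}

\begin{proof}
\textit{Step 1:} We show that if $O_Q$ is infinite dimensional then $C_S\rightarrow C_Q$ is onto; the same will hold for $P$. By~\eqref{eq:MV} the cokernel is finite dimensional. Its dual is the kernel of $C_Q^*\rightarrow C_S^*$, which is an invariant ideal. It is zero by Lemma~\ref{lem:orbit}(ii).

\textit{Step 2:} We show that $O_P$ and $O_Q$ are both infinite dimensional. Suppose that $O_P$ is finite dimensional. Then the kernel of $O_S\rightarrow O_Q$ is finite dimensional, so it is zero by Lemma~\ref{lem:orbit}(i). Thus $O_Q$ is infinite dimensional, and Step 1 shows that $C_S\rightarrow C_Q$ is an isomorphism in degrees $\leq n-2$. Consequently
\[H_i(F_Q,\Omega B)\cong H_i(F_S,\Omega B)=0\qquad\text{for }i\leq n-2.\]
By the Serre spectral sequence, the lowest non-zero group $H_i(F_Q,\Omega B)$ is the lowest non-zero group $\widetilde{H}_i(\overline{Q})$. So $Q$ is a mod-$p$ homology sphere, contrary to assumption. The argument for $O_Q$ is the same.

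\textit{Step 3:} By Lemma~\ref{lem:orbit}(i) the map $\iota$ is injective, so $C_P\oplus C_Q\rightarrow H_*(F)$ is onto. By Steps 1 and 2, so is $C_S\rightarrow H_*(F)$. Since $f\leq n-2$, its restriction to $O_S$ is onto, as required.
\end{proof}

The other case uses a theorem of McCleary~\cite{Mc}: if $B$ is a simply-connected finite complex and the mod-$p$ Betti numbers of $\Omega B$ are bounded, then $H^*(B)$ is generated by one element. The factorisation argument in Step 3 below resembles those used by Kennard~\cite{Ke} for periodic cohomology rings.

\begin{prop}\label{prop:finite}
If $O_S$ is finite dimensional and $f\geq2$, then the sum is projective at $p$. If moreover $p=2$ and $F=S^f$, then $f\in\{2,4,8\}$.
\end{prop}

\begin{proof}
\textit{Step 1:} We identify $H^*(B)$. Multiplication by $s$ is onto in large degrees, so $\dim\Gamma_{i+n-2}\leq\dim\Gamma_i$ for large $i$. Hence these dimensions are bounded, and multiplication by $s$ is bijective in large degrees. By~\eqref{eq:wang} and~\eqref{eq:MV}, all of $C_S$, $C_P$ and $C_Q$ are finite dimensional. By McCleary's theorem,
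\[H^*(B)=\F_p[y]/(y^{m+1}),\qquad |y|=e\geq2,\quad m\geq1.\]

\textit{Step 2:} We show that $f=e$. The integral cohomology of $B$ has no $p$-torsion, so $H^*(B;\Q)$ is truncated polynomial of the same shape. Thus $\pi_i(B)\otimes\Q=0$ unless $i=e$ or $i=(m+1)e-1$. The space $F_S$ has finite type and finite dimensional mod-$p$ homology, so its rational homology is finite dimensional. That of $\Omega B$ is not. The rational Wang sequence then shows that $S^{n-1}\rightarrow B$ is rationally non-trivial. As $n-1>\dim B\geq e$, we obtain $n=(m+1)e$ and $f=e$.

\textit{Step 3:} We determine $H^*(P)$. The top degree of $H_*(\overline{P})$ is the sum of those of $H_*(B)$ and $C_P$, so $C_P$ vanishes above degree $e-2$. The Serre spectral sequence of $F_P\rightarrow\overline{P}\rightarrow B$ therefore collapses. Writing $y$ also for its image in $H^e(\overline{P})=H^e(P)$, it follows that
\begin{equation}\label{eq:periodic}
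y\cdot:H^i(P)\longrightarrow H^{i+e}(P)\quad\text{is bijective for }0\leq i<n-e.
\end{equation}
Let $a$ be a non-zero class of least positive degree. If $|a|=e$, then~\eqref{eq:periodic} shows that $y$ generates $H^*(P)$ below degree $n$. If $|a|<e$ then $ay^m\neq0$, so duality gives a class $a'$ with $aa'y^m\neq0$ in $H^n(P)$. As $H^e(P)$ is spanned by $y$, we may assume that $aa'=y$. For $u$ with $|a|\leq|u|<e$, use~\eqref{eq:periodic} to write $a'u=yv$. Then $yu=\pm yav$, so $u=\pm av$. Hence $a$ generates $H^*(P)$ below degree $n$. In both cases the top class is decomposable by duality, so $H^*(P)$ is generated by one element. The same applies to $Q$.

\textit{Step 4:} Suppose that $p=2$ and $F=S^e$. The reduced homology of $F_S$ vanishes below degree $e-1$, by~\eqref{eq:wang}. So~\eqref{eq:MV} shows that $F_P$ is mod-$2$ acyclic, and $H^*(P)=\F_2[y]/(y^{m+2})$. As $y^2\neq0$, Adams' theorem~\cite{Ad} gives $e\in\{2,4,8\}$.
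\end{proof}

\begin{thm}\label{thm:homology}
If the sum is essential and not projective at $p$, then $\partial_*$ is onto. Whenever $\partial_*$ is onto, $H_*(\Omega E)$ injects into $\Gamma$, and any lift of a basis of $H_*(F)$ is a basis of $\Gamma$ as a right $H_*(\Omega E)$-module.
\end{thm}

\begin{proof}
If $f=1$ then $F\simeq S^1$, and $\partial$ is onto on $\pi_1$ since $E$ is simply-connected. If $f\geq2$, apply Propositions~\ref{prop:infinite} and~\ref{prop:finite}. For the second statement, the Serre spectral sequence of the principal fibration $\Omega E\rightarrow\Omega B\rightarrow F$ consists of $H_*(\Omega E)$-modules. Its bottom row survives, so it collapses.
\end{proof}

\section{The Connecting Map in Stable Homotopy}\label{sec:stable}

We now lift the homological splitting through the Postnikov tower of the sphere spectrum. At each stage the sphere retracts provide a way of modifying a splitting that improves the next obstruction.

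\begin{thm}\label{thm:stable}
If $P$ and $Q$ have sphere retracts then $\Sigma^\infty\partial$ has a right homotopy inverse.
\end{thm}

\begin{proof}
A sphere retract gives an indecomposable class of degree less than $n$ whose square is zero. So the sum is essential and not projective at every prime.

\textit{Step 1:} We reformulate the problem. Let $\mathcal{L}_E$ be the parametrised spectrum over $E$ obtained by applying $\Sigma^\infty_+$ to the fibres of the path fibration. The restriction of the path fibration to $F$ is $\partial$, so it suffices to find a section over $F$ of the augmentation $\mathcal{L}_E\rightarrow\Sph$. Let $\mathcal{L}$ be the pullback along $c$ of the corresponding object over $P\vee Q$. The map $\mathcal{L}_E\rightarrow\mathcal{L}$ is $(n-2)$-connected on fibres and $f\leq n-2$, so it suffices to find such a section for $\mathcal{L}$.

The fibres of $\mathcal{L}$ are free right modules of rank one over $\mathbf{A}=\Sigma^\infty_+\Omega(P\vee Q)$. The fibre at the basepoint is $\mathbf{A}$, on which $\Omega E$ acts by left multiplication. For a commutative ring spectrum $R$, let $\mathcal{X}(R)$ be the space of sections of $\mathcal{L}\wedge R\rightarrow R$ over $F$ that extend the unit at the basepoint. Let $J$ be the spectrum of sections over $(F,*)$ of the fibre of $\mathcal{L}\rightarrow\Sph$; it is bounded below and of finite type. There is a class $\delta\in\pi_{-1}(J)$ such that $\mathcal{X}(R)$ is the space of null homotopies of the image of $\delta$ in $J\wedge R$. In particular, $\mathcal{X}$ preserves homotopy pullbacks. We must show that $\mathcal{X}(\Sph)$ is non-empty.

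Fix a prime $p$ and let $H=H\F_p$. By Theorem~\ref{thm:homology} there is a linear retraction $\Gamma\rightarrow H_*(\Omega E)$. This defines an augmented map from $(\mathcal{L}_E\wedge H)|_F$ to a constant parametrised spectrum. The map is an equivalence at the basepoint, and therefore everywhere. Hence $\mathcal{X}(H)$ is non-empty.

\textit{Step 2:} We define a natural map $\Theta:\mathcal{X}(R)\rightarrow\mathcal{X}(R)$. Let $S^a$ be a retract of $P$; its inclusion lifts to $\overline{P}$. Let $x\in\pi^S_{a-1}(\Omega S^a)$ be the bottom class, whose powers split $\Sigma^\infty_+\Omega S^a$ as a wedge of spheres. Put $u=x^{p^r}$ if $a$ is odd and $u=x^{2p^r}$ if $a$ is even, with $r$ so large that the even number $d=|u|$ exceeds $f$. The mod-$p$ Hurewicz image of $u$ is primitive. We also write $u$ for its images in $\Omega E$, $\Omega P$ and $\mathbf{A}$. The retraction gives a map $\beta:\Sigma^\infty\Omega P\rightarrow S^d$ with $\beta u=1$.

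Using~\eqref{eq:words}, define $\Psi:\mathbf{A}\rightarrow\Sigma^d\mathbf{A}$ as follows. On words of length at least two whose last letter has type $P$, apply $\beta$ to that letter. On all other summands let $\Psi$ be zero. Then $\Psi$ takes values in the augmentation ideal and $\Psi u\simeq0$. For a word $z$ in homology with $0<|z|<d$, comparing the degree of the last letter with $d$ gives
\begin{equation}\label{eq:psi}
\Psi(uz)=0,\qquad\Psi(zu)=\begin{cases}z&\text{if the last letter of $z$ has type }Q,\\0&\text{if the last letter of $z$ has type }P.\end{cases}
\end{equation}

Since $\mathcal{L}$ is defined on all of $E$, the holonomy of the fibration makes $\Omega E$ act on its sections over $F$. This action commutes with the right $\mathbf{A}$-action, and evaluation at the basepoint is equivariant. Let $L_u$ be the action of $u$. Any $\sigma\in\mathcal{X}(R)$ is a basis of $\mathcal{L}\wedge R$ over $F$, since it is one at the basepoint. So we may write
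\[L_u\sigma=\sigma\rho,\]
where $\rho$ is a function on $F$ of degree $d$, with values in $\mathbf{A}\wedge R$ and with value $u$ at the basepoint. Set $\Theta(\sigma)=\sigma(1+\Psi\rho)$. This lies in $\mathcal{X}(R)$ and is natural in $R$. Interchanging $P$ and $Q$ gives a second natural map $\Theta'$.

\textit{Step 3:} Let $\widetilde{R}\rightarrow R$ be a square-zero extension of connective commutative ring spectra by $\Sigma^tH$. We show that if $\mathcal{X}(R)$ is non-empty then so is $\mathcal{X}(\widetilde{R})$. The extension is a homotopy pullback $R\times_{H[\epsilon]}H$, where $H[\epsilon]=H\vee\Sigma^{t+1}H$ is the trivial square-zero extension. The image of $\sigma\in\mathcal{X}(R)$ in $\pi_0\mathcal{X}(H[\epsilon])$ has the form $\sigma_0(1+\zeta)$, where $\sigma_0\in\pi_0\mathcal{X}(H)$ and
\[\zeta\in\widetilde{H}^*(F)\otimes\widetilde{H}_*(\Omega(P\vee Q))\cdot\epsilon\]
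has total degree zero. If $\zeta=0$ then $\sigma$ lifts to $\widetilde{R}$. Note that the words occurring in $\zeta$ have degree less than $f$.

We compute the class $\zeta'$ belonging to $\Theta(\sigma)$. As $u$ is primitive, $L_u$ satisfies a Leibniz rule with respect to multiplication by $H^*(F)$. As $d>f$, it acts trivially on $H^*(F)$. So $L_u$ is $H^*(F)$-linear. Write $L_u\sigma_0=\sigma_0\rho_0$ and $g=1+\Psi\rho_0$. Then
\[\rho=(1-\zeta)\rho_0(1+\zeta)=\rho_0+[\rho_0,\zeta],\]
and therefore the image of $\Theta(\sigma)$ is $\sigma_0g(1+\zeta')$, where
\[\zeta'=g^{-1}\zeta g+g^{-1}\Psi[\rho_0,\zeta].\]
Filter by degree in $H^*(F)$. Modulo positive filtration, $g=1$ and $\rho_0=u$. So if $\zeta$ has filtration $i$ then
\[\zeta'\equiv\zeta+\Psi(u\zeta-\zeta u)\]
modulo filtration $i+1$. By~\eqref{eq:psi}, the effect of $\Theta$ on the leading term of $\zeta$ is to delete the words whose last letter has type $Q$. Similarly, $\Theta'$ deletes those whose last letter has type $P$. Thus $\Theta'\Theta$ raises the filtration of $\zeta$, and $(\Theta'\Theta)^f(\sigma)$ lifts to $\widetilde{R}$.

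\textit{Step 4:} The maps $H\Z/p^{r+1}\rightarrow H\Z/p^r$ are extensions of the kind in Step 3. As the positive stable stems are finite, each map $\tau_{\leq t}\Sph\rightarrow\tau_{\leq t-1}\Sph$ with $t\geq1$ is a finite composite of such extensions, for varying primes~\cite[Section 7.4.1]{Lu}. By Steps 1 and 3, the image of $\delta$ in the finitely generated group $H_{-1}(J;\Z)$ is divisible by every prime power, so it is zero. Thus $\mathcal{X}(H\Z)$ is non-empty. Step 3 now shows that $\mathcal{X}(\tau_{\leq t}\Sph)$ is non-empty for all $t$. Since $J$ is bounded below, $\delta=0$.
\end{proof}

\section{Restrictions on Spherical Fibres}\label{sec:spheres}

In this section $F=S^k$ in~\eqref{eq:fib}. Write $\sigma^*$ for the cohomology suspension. It commutes with Steenrod operations, annihilates decomposables and takes primitive values. Let $\varepsilon\in H^k(\Omega B)$ be the pullback along $\partial$ of a generator of $H^k(S^k)$. Then $\varepsilon$ is the suspension of the Euler class, so it is primitive. It is non-zero exactly when $\partial_*$ is onto.

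\begin{lem}\label{lem:odd}
If $p$ is odd and $\partial_*$ is onto then $k$ is odd.
\end{lem}

\begin{proof}
We have $\varepsilon^2=0$. If $k$ were even, the reduced coproduct of $\varepsilon^2$ would be $2\varepsilon\otimes\varepsilon\neq0$.
\end{proof}

Now let $p=2$, and let $w_i\in H^i(B)$ be the Stiefel--Whitney classes of the fibration. Then $\varepsilon=\sigma^*w_{k+1}$, and $w_i$ pulls back to zero in $E$ for all $i>k$. The Wu formula gives
\begin{equation}\label{eq:wu}
\Sq^iw_{l+1}\equiv\binom{l}{i}w_{i+l+1}\quad\text{modulo decomposables.}
\end{equation}

\begin{lem}\label{lem:hopf}
If $\Sigma^\infty\partial$ has a right homotopy inverse then $k\in\{1,3,7\}$.
\end{lem}

\begin{proof}
The Thom spectrum of the fibration pulled back to $\Sigma\Omega B$ is the cofibre of a map $\Sigma^\infty\Omega B\rightarrow\Sph$. Composing with the right inverse gives a class in $\pi_k^S$. Since $\varepsilon=\sigma^*w_{k+1}$, this class is detected by $\Sq^{k+1}$. Now apply Adams' theorem~\cite{Ad}.
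\end{proof}

\begin{thm}\label{thm:power}
If the sum is essential at $2$ and $\partial_*$ is onto in mod-$2$ homology, then $k+1$ is a power of $2$.
\end{thm}

\begin{proof}
\textit{Step 1:} We construct a derivation of $A=H_*(\Omega E)$. Choose $x\in\Gamma_k$ with $\varepsilon(x)=1$. By Theorem~\ref{thm:homology}, $\Gamma=A\oplus xA$. As $\varepsilon$ is primitive, $D=(\varepsilon\otimes1)\Delta$ is a derivation of $\Gamma$. It vanishes on $A$ and $Dx=1$, so its kernel is $A$. It follows that $\theta(a)=[x,a]$ defines a map $\theta:A\rightarrow A$ of degree $k$.

Let $\Sq_*$ be the dual of the total Steenrod square $\Sq$; it is a ring homomorphism. Write $\Sq_*x=x+z$. The components of $z$ have degrees strictly between $0$ and $k$, so $z\in A$. For $a\in A$ we then have the following equation in $A$:
\begin{equation}\label{eq:theta}
\Sq_*\theta(a)=\theta(\Sq_*a)+[z,\Sq_*a].
\end{equation}
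Let $z_P$ and $z_Q$ be the components of $(\Omega c)_*z$ that consist of a single letter.

\textit{Step 2:} We choose classes with which to test~\eqref{eq:theta}. Fix $1\leq l<k$. The pullback of $w_{l+1}$ to $E$ is $c^*(w_P+w_Q)$, where $w_P\in H^{l+1}(P)$ and $w_Q\in H^{l+1}(Q)$. By~\eqref{eq:wu}, its Steenrod squares of degree greater than $k$ are decomposable. The map $c^*$ is onto and its kernel lies in degree $n$. This kernel consists of decomposables because the sum is essential. So the Steenrod squares of $w_Q$ of degree greater than $k$ are also decomposable. Putting $v=\sigma^*w_Q\in H^l(\Omega Q)$, we conclude that $\Sq\,v$ is concentrated in degrees less than $k$.

Let $d+1$ be the least positive degree in which $H^*(P)$ is non-zero. By duality, $2d\leq n-2$. The reduced homologies of $\Omega P$ and $\Omega\overline{P}$ begin in degree $d$. Take a non-zero class $\beta\in H^d(\Omega P)$, and let $t$ be maximal with $\Sq^t\beta\neq0$. Then $t\leq d$. Since $\Omega\overline{P}\rightarrow\Omega P$ is $(n-2)$-connected, there is a class $a\in H_{d+t}(\Omega\overline{P})$ on whose image $\Sq^t\beta$ evaluates to $1$. Regard $a$ as an element of $A$. Define a functional of degree $l+d$ by
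\[
\lambda:A\xrightarrow{(\Omega c)_*}H_*(\Omega(P\vee Q))\longrightarrow\widetilde{H}_*(\Omega Q)\otimes\widetilde{H}_*(\Omega P)\xrightarrow{\ v\otimes\beta\ }\F_2,
\]
where the middle map is the projection from~\eqref{eq:words}.

\textit{Step 3:} We apply $\lambda$ to~\eqref{eq:theta}. The functional $\lambda\circ\Sq_*$ is given by $\Sq\,v\otimes\Sq\,\beta$, which is concentrated in degrees less than $k+d+t=|\theta(a)|$. So the left side gives zero. The class $\theta(\Sq_*a)$ is concentrated in degrees at least $k+d>l+d$, so it also gives zero.

For the commutator, note that $(\Omega c)_*\Sq_*a$ is a single letter of type $P$. Every word in $(\Sq_*a)z$ begins with a letter of type $P$, so this term gives zero. In $z(\Sq_*a)$ the words of type $(Q,P)$ are $z_Q\otimes\Sq_*a$, together with words whose second letter is decomposable. The latter are annihilated by $\beta$, and $\beta(\Sq_*a)=1$. Hence~\eqref{eq:theta} gives $\langle\sigma^*w_Q,z_Q\rangle=0$. By symmetry, $\langle\sigma^*w_P,z_P\rangle=0$.

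\textit{Step 4:} Primitive classes vanish on words of length at least two. So Step 3 and~\eqref{eq:wu} give
\[
0=\langle\sigma^*w_{l+1},z\rangle=\langle\Sq^{k-l}\sigma^*w_{l+1},x\rangle=\binom{l}{k-l}\pmod 2
\]
for all $1\leq l<k$. Suppose that $k+1=2^iq$ with $q\geq3$ odd. Then $l=k-2^i$ is positive and congruent to $-1$ modulo $2^{i+1}$, so $\binom{l}{2^i}$ is odd. This contradiction completes the proof.
\end{proof}

\section{Pullbacks over Connected Sums}\label{sec:pullbacks}

We turn to existence. The next result replaces the null homotopy of the fibre used in~\cite{CT,Du,HT} by a weaker stable condition, at the cost of choosing $M$ and $N$. The group $G$ is either a connected Lie group acting smoothly on $F$, or $\Diff_0(F)$.

\begin{thm}\label{thm:construction}
Let $F$ be a closed connected smooth manifold of positive dimension, and suppose that the orbit map $G\rightarrow F$ is onto on $\pi_1$. Let $W$ be a finite spectrum such that
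\[W\wedge G_+\longrightarrow W\wedge F_+\]
has a right homotopy inverse. Then there are closed simply-connected $n$-manifolds $M$ and $N$, and a smooth bundle $F\rightarrow E\rightarrow M$ with structure group $G$, such that $E_N$ is diffeomorphic to $E\#X$. Here:
\begin{itemize}
\item[(i)] $E$ is the product of a simply-connected sphere and a simply-connected manifold of positive dimension;
\item[(ii)] $X$ bounds a trivial thickening of $K\wedge F_+$ in the range of Theorem~\ref{thm:wall}, where $\Sigma^\infty K$ is a suspension of $W$;
\item[(iii)] if $F=S^k$ then $X=\mathcal{G}_0^{k+1}(N)$.
\end{itemize}
\end{thm}

\begin{proof}
\textit{Step 1:} We choose a base. Model $BG$ by a $CW$-complex with trivial $1$-skeleton. By compactness, the right inverse and a finite set of generators of $\pi_1(F)$ lift to the loop space of a finite subcomplex. Let $B_0$ be the boundary of a high dimensional thickening of this subcomplex, and let $F\rightarrow E_0\rightarrow B_0$ be the induced smooth bundle. Then $B_0$ and $E_0$ are simply-connected, and the right inverse lifts to $W\wedge(\Omega B_0)_+$. Realise a sufficiently high suspension of $W$ by a $2$-connected finite complex $K$, so that the map of spaces
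\[1\wedge\partial:K\wedge(\Omega B_0)_+\longrightarrow K\wedge F_+\]
has a right homotopy inverse.

\textit{Step 2:} We split the pullback $E_1=E_0\cup_F(K\times F)$ of $E_0$ to $B_0\vee K$. Let $r:E_1\rightarrow E_0$ be the retraction. Taking homotopy fibres over $E_0$ in this pushout identifies the homotopy fibre of $r$ with $K\wedge(\Omega B_0)_+$. The composite from this fibre to $E_1/E_0=K\wedge F_+$ is $1\wedge\partial$. By Step 1 there is therefore a map $h:K\wedge F_+\rightarrow E_1$ that is a right homotopy inverse for the quotient map and satisfies $rh\simeq*$. By Whitehead's theorem, the inclusion of $E_0$ and $h$ give a homotopy equivalence
\begin{equation}\label{eq:split}
E_0\vee(K\wedge F_+)\xrightarrow{\ \simeq\ }E_1,
\end{equation}
under which $r$ becomes the pinch map.

\textit{Step 3:} We thicken. Take $n$ large and put $l=n-\dim B_0$. Let $U_K$ be the trivial $(n+1)$-thickening of $K$, and set
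\[N=\partial U_K,\qquad M=B_0\times S^l,\qquad E=E_0\times S^l.\]
The boundary connected sum $U=(B_0\times D^{l+1})\,\natural\,U_K$ has boundary $M\#N$. It retracts to $B_0$, and its stable tangent bundle is pulled back from that of $B_0$. Let $V\rightarrow U$ be the pullback of $E_0\rightarrow B_0$. Then $V$ is a thickening of $E_1$ with boundary $E_N$, and its stable tangent bundle is $r^*TE_0$.

Let $U'$ be the trivial thickening of $K\wedge F_+$ of the same dimension as $V$. By~\eqref{eq:split}, $V$ and $(E_0\times D^{l+1})\,\natural\,U'$ thicken the same complex and have the same stable tangent bundle. They are diffeomorphic by Theorem~\ref{thm:wall}. Passing to boundaries gives $E_N\cong E\#\partial U'$. Part (iii) follows from Lemma~\ref{lem:gyration} and Theorem~\ref{thm:wall}.
\end{proof}

For $G=SO(k+1)$ and $F=S^k$, the composite of the reflection map $\RP^k\rightarrow SO(k+1)$ with the orbit map is the pinch map $q:\RP^k\rightarrow S^k$ to the top cell. So it is enough to split $W\wedge q$.

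\begin{prop}\label{prop:RP}
If $k=2^j-1$ then there is a finite spectrum $W$, with $H_*(W;\F_2)\neq0$, such that $W\wedge q$ has a right homotopy inverse.
\end{prop}

\begin{proof}
The case $k=1$ is trivial, so let $m=(k+1)/2\geq2$. Let $L$ be the tautological complex line bundle. Normalise the Bott equivalence so that the standard map $\CP^{m-1}\rightarrow\Omega SU(m)\rightarrow\Omega SU\simeq BU$ classifies $L-1$. Let $R$ be the Thom spectrum of the double loop map
\[\Omega SU(m)\longrightarrow BU\xrightarrow{\ -m\ }BU.\]
Put $H=H\F_2$. Then $R$ is a connective $E_2$-ring of finite type with $\pi_0R=\Z$, and the Thom isomorphism $H\wedge R\simeq H\wedge\Omega SU(m)_+$ is an equivalence of $E_2$-rings~\cite{AB}. We have $H_*(R)=\F_2[b_1,\ldots,b_{m-1}]$, with the $b_i$ coming from $\CP^{m-1}$. Also
\[\pi_*(H\wedge_{H\wedge R}H)\cong H_*(SU(m))\]
is the exterior algebra on the suspensions of the $b_i$.

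On $\CP^{m-1}$ the total Stiefel--Whitney class of $-mL$ is $(1+y)^{-m}=1$, since $m$ is a power of $2$ and the generator $y$ satisfies $y^m=0$. So Steenrod operations of positive degree vanish on the Thom class over $\CP^{m-1}$. Equivalently, the map $H_*(R)\rightarrow H_*(H)$ sends every $b_i$ to zero. Hence in the K\"unneth spectral sequence for
\[H\wedge_RH\simeq H\wedge_{H\wedge R}(H\wedge H),\]
each $b_i$ defines a class in $\mathrm{Tor}_1$. This class is a permanent cycle for filtration reasons, and it maps to the suspension of $b_i$. The ring homomorphism $\pi_*(H\wedge_RH)\rightarrow\pi_*(H\wedge_{H\wedge R}H)$ is therefore onto. By Theorem~\ref{thm:module} there is an $R$-module $V$ that is a finite spectrum with non-zero mod-$2$ homology.

The projection $\RP^k\rightarrow\CP^{m-1}$ pulls $mL$ back to $k+1$ copies of the tautological real line bundle, which is stably the tangent bundle $T$. So the unit of $R$ factors through the bottom cell $\Sph\rightarrow Z$ of the Thom spectrum $Z=\Sigma^k(\RP^k)^{-T}$. The action of $R$ then gives a left homotopy inverse for $V\rightarrow Z\wedge V$. By Atiyah duality~\cite{At}, the dual of $\Sph\rightarrow Z$ is a desuspension of the pinch map $\RP^k_+\rightarrow S^k$, which factors through $q$. So we may take $W$ to be the Spanier--Whitehead dual of $V$.
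\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
\textit{Part (i):} This is Theorem~\ref{thm:homology}.

\textit{Part (ii):} The conditions on $k$ are necessary by Theorem~\ref{thm:homology}, Lemma~\ref{lem:odd} and Theorem~\ref{thm:power}. For sufficiency, apply Theorem~\ref{thm:construction} with $G=SO(k+1)$. If $p=2$, take $W$ from Proposition~\ref{prop:RP}. If $p$ and $k$ are odd, take the mod-$p$ Moore spectrum; this works because $S^k\rightarrow\RP^k\rightarrow S^k$ has degree $\pm2$. We obtain a diffeomorphism $E_N\cong E\#\mathcal{G}_0^{k+1}(N)$. The cohomology of $E$ needs at least two generators, as $E$ is a product. The gyration is not a mod-$p$ homology sphere, as $K$ is a retract of it and has lower dimension. So the sum is essential and not projective at $p$.

Now allow any sum that is essential at $2$, and let $k\geq2$. By Propositions~\ref{prop:infinite} and~\ref{prop:finite}, either $k\in\{2,4,8\}$ or $\partial_*$ is onto, and in the second case Theorem~\ref{thm:power} applies. For $k\in\{2,4,8\}$, the double of the Hopf disc bundle is an $S^k$-bundle over $S^k$ whose total space is a connected sum of two projective planes.

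\textit{Part (iii):} Combine Theorem~\ref{thm:stable} and Lemma~\ref{lem:hopf}.

It remains to prove the last assertion. For a smooth bundle, $\partial$ factors through the evaluation map $ev:\Diff_0(F)\rightarrow F$, so the condition is necessary by (iii). Conversely, suppose that $ev$ has a stable right inverse. Then $ev^*$ is injective in cohomology and $ev^*TF$ is trivial, so $F$ is orientable. The fundamental class of $F$ is in the image of $ev_*$, so $ev$ lifts to no proper connected cover. It is therefore onto on $\pi_1$. Apply Theorem~\ref{thm:construction} with $W=\Sph$ and $K$ a sphere. By parts (i) and (ii) of that theorem, both $E$ and $X$ have sphere retracts.
\end{proof}

\begin{rem}
Some condition like being essential is needed in part (ii). For any $m\geq2$, let $E$ be a linear $S^{2m-1}$-bundle over $S^{2m}$ with Euler number $6$. Then $\overline{E}$ is the wedge of a mod-$2$ and a mod-$3$ Moore space. This wedge is equivalent to the product, so the top attaching map splits and $E$ is a connected sum of Poincar\'e Duality complexes. The sum is essential at no prime.
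\end{rem}

\begin{rem}
Two questions are left open. For arbitrary fibres and arbitrary summands, we do not know whether the sufficient condition of Theorem~\ref{thm:construction} is also necessary for a smooth bundle whose total space is essential and not projective at $p$. Also, in our examples at the prime $2$ with $k\geq15$, the gyration is a rational homology sphere. We do not know whether this can be avoided, although by part (iii) the summands cannot both have sphere retracts.
\end{rem}

\section{Applications}\label{sec:applications}

We give three applications. The first two are obstructions to fibring, and the third shows that the rational hypothesis in the first cannot be replaced by a mod-$p$ one.

\subsection{Connected Sums That Do Not Fibre}

\begin{thm}\label{thm:euler}
In~\eqref{eq:fib}, suppose that neither $P$ nor $Q$ is a rational homology sphere, and that the rational cohomology of one of them needs at least two generators. Then $F$ has the rational homology of a product of odd dimensional spheres, and $\chi(E)=0$.
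\end{thm}

\begin{proof}
The sum is essential and not projective at all large primes. By part (i) of the Main Theorem, $\partial$ is onto in rational homology. Let $L_E$ and $L_B$ be the rational homotopy Lie algebras. Arguing as in Theorem~\ref{thm:homology}, $L_E$ injects into $L_B$ and $H_*(F;\Q)\cong UL_B\otimes_{UL_E}\Q$. By the Poincar\'e--Birkhoff--Witt theorem this is the graded symmetric coalgebra on $L_B/L_E$. It is finite dimensional, so $L_B/L_E$ lies in odd degrees. Finally $L_B/L_E\neq0$ because $\dim E>\dim B$, so $\chi(F)=0$ and $\chi(E)=0$.
\end{proof}

For example, a connected sum of three or more simply-connected closed manifolds, none of them a rational homology sphere, cannot fibre if its Euler characteristic is non-zero.

\subsection{Connected Sums of Sphere Products}
Fibrations of connected sums of sphere products are constructed in~\cite{BG,Du,GR}, in each case with a null homotopic fibre. The following needs no such hypothesis.

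\begin{thm}
In~\eqref{eq:fib}, let $E$ be a connected sum of at least two products $S^{a_i}\times S^{n-a_i}$, where $2\leq a_i\leq n-2$. Then there is a stable homotopy equivalence $\Omega B\simeq F\times\Omega E$. If $F$ is a sphere, it is $S^1$, $S^3$ or $S^7$.
\end{thm}

\begin{proof}
Take $P$ to be one product and $Q$ to be the sum of the others, and apply part (iii) of the Main Theorem. Multiplying the stable right inverse by $\Omega E$ gives a map $\Sigma^\infty_+(F\times\Omega E)\rightarrow\Sigma^\infty_+\Omega B$. By Theorem~\ref{thm:homology} this is a mod-$p$ homology isomorphism for every $p$. Both spectra have finite type, so it is an equivalence.
\end{proof}

\subsection{Fibres of Non-Zero Euler Characteristic}

\begin{thm}
For every odd prime $p$ there is a smooth $\CP^{p-1}$-bundle whose total space is a simply-connected connected sum that is essential and not projective at $p$.
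\end{thm}

\begin{proof}
The orbit map $PU(p)\rightarrow\CP^{p-1}$ is injective in mod-$p$ cohomology~\cite{BB}. Let $W$ be the mod-$p$ Moore spectrum. The first $p$-torsion in the stable stems is in degree $2p-3$. So $\Sigma^\infty\CP^{p-1}$ is $p$-locally a wedge of spheres, and $\pi_i(W\wedge PU(p))\rightarrow\widetilde{H}_i(PU(p);\F_p)$ is onto for $i\leq2p-2$. We may therefore lift a basis of $\widetilde{H}_*(\CP^{p-1};\F_p)$ to $\pi_*(W\wedge PU(p))$. Extending these classes by the multiplication on $W$ shows that $W\wedge PU(p)\rightarrow W\wedge\CP^{p-1}$ has a right homotopy inverse. Now apply Theorem~\ref{thm:construction}.
\end{proof}

\appendix
\section{Finite Modules over Ring Spectra}\label{appendix}

Let $H=H\F_2$. If $R$ is a connective $E_2$-ring with $\pi_0R$ equal to $\Z$ or $\F_2$, then there is a canonical $E_2$-map $R\rightarrow H$. Write $\mathcal{A}_R=\pi_*(H\wedge_RH)$.

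\begin{thm}\label{thm:module}
Let $R$ be a connective $E_2$-ring of finite type with $\pi_0R=\Z$, and let $R'=H\wedge R$. Suppose that $\mathcal{A}_{R'}$ is finite dimensional and that $\mathcal{A}_R\rightarrow\mathcal{A}_{R'}$ is onto. Then there is an $R$-module whose underlying spectrum is finite, $2$-torsion and non-zero.
\end{thm}

The proof cones off self-maps in order of decreasing slope in an Adams spectral sequence, as in~\cite{HS,PS}. To retain control of the cofibres we work with filtered spectra, using the construction of~\cite{GIKR} together with a May filtration~\cite{Ma}. Filtrations are decreasing. For a filtered object $M$, write $|M|$ for the underlying object and $\gr M$ for the associated graded. A filtered module is \emph{finite} if it is built from finitely many shifts of the free module. For finite modules, forming endomorphism rings commutes with both $|-|$ and $\gr$.

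We first describe the two filtrations. An $E_2$-ring is an associative algebra in $E_1$-rings, so $X^s=H^{\wedge_R(s+1)}$ defines a cosimplicial $E_1$-ring. Its homotopy is $\pi_*X^s=\mathcal{A}_R^{\otimes s}$, and this makes $\mathcal{A}_R$ a connected Hopf algebra of finite type. Put
\[\widetilde{R}=\operatorname{Tot}(\tau_{\geq\star}X^\bullet).\]
This is a complete filtered $E_1$-ring, and $\gr\widetilde{R}$ is the cobar algebra $D$ of $\mathcal{A}_R$. A cochain of length $s$ and internal degree $t$ has filtration $t$ and \emph{stem} $t-s$.

\begin{lem}\label{lem:completion}
$|\widetilde{R}|$ is the $2$-completion $\widehat{R}$ of $R$, and $|\widetilde{R'}|\simeq R'$.
\end{lem}

\begin{proof}
The fibre of $R\rightarrow\operatorname{Tot}_{s-1}X^\bullet$ is $I^s=I^{\wedge_Rs}$, where $I$ is the fibre of $R\rightarrow H$. The modules $N$ for which some map $I^s\wedge_RN\rightarrow N$ is null form a thick subcategory. It contains $H$, and hence every Postnikov truncation of $R/2$. As $I$ is connective, each tower $\{\pi_i(I^s/2)\}_s$ is pro-zero. So $R\rightarrow\operatorname{Tot}X^\bullet=|\widetilde{R}|$ is a mod-$2$ equivalence to a $2$-complete spectrum. The same argument applies to $R'$.
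\end{proof}

Next, filter $\mathcal{A}_R$ by powers of its augmentation ideal, and call the index of this filtration \emph{weight}. This makes $D$ a filtered differential graded algebra, with finite filtration in each internal degree. The Hopf algebra $\gr\mathcal{A}_R$ is primitively generated, so it is the restricted enveloping algebra of its primitives~\cite[Theorem 6.11]{MM}. By the Poincar\'e--Birkhoff--Witt theorem, it is isomorphic as a coalgebra to the exterior coalgebra on a homogeneous basis $x_1,x_2,\ldots$ of the primitives. Hence there is a quasi-isomorphism of algebras
\[\gr D\longrightarrow Y=\F_2[y_1,y_2,\ldots].\]
Here $y_i$ has length $1$, stem $d_i=|x_i|-1$ and some weight $\mu_i$. Each stem occurs finitely often. Stem zero occurs exactly once, since $\pi_1(H\wedge_RH)=\pi_0(H\wedge_RI)=\F_2$. Order the generators so that
\[0=d_1<d_2\leq d_3\leq\cdots,\qquad\text{with }\mu_i\geq\mu_{i+1}\text{ whenever }d_i=d_{i+1}.\]

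\begin{prop}\label{prop:koszul}
There are positive integers $N_1,N_2,\ldots$, finite filtered $\widetilde{R}$-modules $M_i$ and finite filtered $D$-modules $C_i$, such that for all $i\geq0$:
\begin{itemize}
\item[(i)] $\gr M_i\simeq|C_i|$ as $D$-modules;
\item[(ii)] $\gr C_i\simeq Y/(y_1^{N_1},\ldots,y_i^{N_i})$ as $\gr D$-modules;
\item[(iii)] $|M_i|$ is connective and $\pi_0|M_i|\otimes\F_2\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Take $M_0=\widetilde{R}$ and $C_0=D$. Suppose that $M=M_{i-1}$ and $C=C_{i-1}$ have been constructed.

\textit{Step 1:} We record two bounds. The weight filtration gives a multiplicative spectral sequence
\[\pi_*\End_Y(\gr C)=\Lambda\otimes\F_2[y_i,y_{i+1},\ldots]\Longrightarrow\pi_*\End_D(|C|),\]
where $\Lambda$ is finite dimensional and $y_i$ is central. For a class of stem $d$, length $s$ and weight $\mu$, put
\[e=d-d_is,\qquad h=\mu-\mu_is.\]
Then $e=h=0$ on $y_i$. On each later generator, either $e>0$, or else $e=0$ and $h\leq0$. Each value of $e$ is taken by finitely many generators. It follows that on the whole first page
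\begin{equation}\label{eq:bounds}
e\text{ is bounded below, and }h\text{ is bounded above for each fixed value of }e.
\end{equation}

\textit{Step 2:} We construct a self-map of $C$. On a power of $y_i$, the differential raising weight by $r$ takes its value where $e=-1-d_i$ and $h=r-\mu_i$. By~\eqref{eq:bounds} it vanishes once $r$ exceeds a bound independent of the power. If a power of the central element $y_i$ survives to some page, then its square survives to the next. So some $y_i^N$ is a permanent cycle, and it is represented by a filtered self-map $v$ of $C$.

As $y_i^N$ is central, the operator $[v,-]$ on $\pi_*\End_D(|C|)$ strictly raises the filtration given by $h$. It also preserves $e$. By~\eqref{eq:bounds} it is locally nilpotent. The same holds for every power of $v$.

\textit{Step 3:} We construct a self-map of $M$. The complete filtered ring $\End_{\widetilde{R}}(M)$ has a multiplicative spectral sequence beginning with $\pi_*\End_D(|C|)$. Its differential $\mathsf{d}_r$, for $r\geq2$, lowers stem by $1$ and raises length by $r$. On a power of $v$ it takes its value where $e=-1-d_ir$. If $i=1$ the target is always zero, as $Y$ has no negative stems. If $i>1$ then $d_i>0$, so by~\eqref{eq:bounds} the target is zero once $r$ exceeds a bound independent of the power.

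Suppose that a power $w$ of $v$ survives to the $r$th page. The Leibniz rule in characteristic $2$ gives
\[\mathsf{d}_r(w^{2^a})=[w,-]^{2^a-1}(\mathsf{d}_rw),\]
which is zero for large $a$ by Step 2. After finitely many such replacements we obtain a power $w$ of $v$ that survives to a page beyond which all the target groups vanish. It therefore lifts successively through the filtration. By completeness it lifts to a filtered self-map $\widetilde{w}$ of $M$.

\textit{Step 4:} Let $M_i$ be the cofibre of $\widetilde{w}$, and let $C_i$ be the cofibre of $w$. Since $\gr w$ is a power of $y_i$, properties (i) and (ii) hold. If $i=1$, then $|\widetilde{w}|\in\pi_0\widehat{R}=\Z_2$ has positive filtration, so it is even. If $i>1$, then $|\widetilde{w}|$ has positive degree. In both cases (iii) is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
The two filtrations are natural in $R$. Write $D'$ and $Y'$ for the objects associated with $R'$. As $\mathcal{A}_{R'}$ is finite dimensional, $Y'$ is finitely generated. The surjection $\mathcal{A}_R\rightarrow\mathcal{A}_{R'}$ induces a surjection of associated graded Hopf algebras. These are restricted enveloping algebras, so the induced map on primitives is onto. Hence, for some $i$, the images of $y_1,\ldots,y_i$ generate $Y'$.

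Consider $M'=\widetilde{R'}\wedge_{\widetilde{R}}M_i$ and the derived tensor product $C'=D'\otimes_DC_i$. There is a K\"unneth spectral sequence
\[\mathrm{Tor}^Y\big(Y',Y/(y_1^{N_1},\ldots,y_i^{N_i})\big)\Longrightarrow\pi_*\gr C'.\]
The left side is a finitely generated $Y'$-module annihilated by $y_1^{N_1},\ldots,y_i^{N_i}$, so it is finite. Thus $\pi_*\gr M'=\pi_*|C'|$ is finite. As $M'$ is complete, $\pi_*|M'|$ is finite. Lemma~\ref{lem:completion} and the equivalence $R'\simeq H\wedge\widehat{R}$ give
\[|M'|\simeq R'\wedge_{\widehat{R}}|M_i|\simeq H\wedge|M_i|.\]
So $H_*(|M_i|;\F_2)$ is finite, and it is non-zero by Proposition~\ref{prop:koszul}(iii). This group is the integral homology of the connective $R$-module $|M_i|/2$, which is therefore a non-zero finite $2$-torsion spectrum.
\end{proof}

\end{document}
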